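\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gauss}{\mathfrak G}
\newcommand{\mexp}{\mathsf e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\title[Tame supercuspidal characters]
{Asymptotic expansions of tame supercuspidal characters, one jump at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

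\begin{document}

\begin{abstract}
Spice showed how to obtain an asymptotic expansion, about a semisimple
element, of the character of a tame supercuspidal representation from the
corresponding expansions for the preceding representation in Yu's
construction.  We give a short proof of this theorem.  The main step is a
recursion that crosses one jump of the Moy--Prasad filtration at a time, and
produces one finite Gauss sum at each.  It replaces the theory of groups
associated to depth matrices on which the original proof rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Yu's construction \cite{Y} produces a supercuspidal representation $\pi$ of a
tame $p$-adic group $G$ from a supercuspidal representation $\pi'$ of a twisted
Levi subgroup $G'$ and a generic element $Z^*$ of depth $-r$.  One would like
to compute the character of $\pi$ from that of $\pi'$.  Adler and Spice
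\cite{AS} did so under a compactness condition.  In \cite{S1}, Spice removed
that condition by working with asymptotic expansions in the sense of Kim and
Murnaghan \cite{KM}, centred at a semisimple element $\gamma$.  His main result
\cite[Theorem 5.3.11]{S1} says that the expansion of $\pi$ is obtained from
those of the conjugates of $\pi'$ by inducing each orbit, and multiplying its
coefficient by a fourth root of unity.  (We cite \cite{S1} by the numbering of
the January 2017 version.)  This result is iterated in \cite{S2}, and so
underlies the character formula and endoscopic identities of \cite{FKS}.
Takaya \cite{Ta} and Fintzen--Kaletha \cite{FK} have recently clarified the
Weil representations that enter into it, but we know of no proof of the theorem
other than that of \cite{S1}, with the corrections in \cite{S2}.  We give a much
shorter one; see Theorem \ref{thm:main}.

Expansions are compared by means of the trace of $\gamma$ on the subspace where
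a Moy--Prasad group $G_{x,r}$ acts by the character attached to an element $X^*$
close to $Z^*$.  Yu's construction gives access instead to the isotypic subspace
for a larger group $J_{x,s+}$, where $s=r/2$.  The difficulty is to get from one
trace to the other.  In \cite{S1} this is done by a single integral over
$G_{x,0+}$.  Evaluating it takes a two-parameter family of shells, a theory of
groups associated to depth matrices, a multiplicative analogue of quadratic
forms, and several index computations.

We interpolate between the two groups by a chain $J_{x,t}$, $s<t\le r$, with
idempotents $e_t$.  Consecutive groups differ by a vector space over the residue
field, and a few lines of finite Fourier analysis give
\[
\Theta(\gamma e_{t+})=\Theta(\gamma e_t)
\sum_W\Lambda\bigl(\tfrac12\langle X^*,[W,(1-\gamma)W]\rangle\bigr)
\]
for every invariant distribution $\Theta$.  Here $W$ runs over an explicit finite
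vector space.  The product of these sums is the Weil index times the expected
discriminant.  The only fact needed about commutators with $\gamma$ is Lemma
\ref{lem:comm}, which is checked on root groups.

Three points about the statement deserve mention.  First, Spice's theorem
\emph{assumes} that expansions exist and are detected by the traces above.  We
make the same assumption (Hypothesis \ref{hyp:detect}), and also derive it from
DeBacker's homogeneity theorem, so that no result of \cite{S1} is used.  Second,
we take $\gamma$ in a tame torus, whereas \cite{S1} imposes a list of axioms.
Nothing is lost, because those axioms force tameness (Proposition
\ref{prop:tame}).  Third, \cite{S1} quotes from an unpublished note a twist of
the Weil representation, together with a formula for its trace.  That formula
needs correcting.  As in \cite{S2}, we use the twist of \cite{FKS}, and our root
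of unity contains the true trace.  Remark \ref{rem:compare} explains how
substituting the quoted trace gives the 2017 formula verbatim.

\subsection{Structure of the paper}

In \S\ref{sec:notn} we fix notation and recall the properties of generic
elements.  In \S\ref{sec:subgps} we study commutators with $\gamma$;
\S\ref{sec:tame} serves only to compare our hypotheses with those of \cite{S1}.
In \S\ref{sec:detect} we express the numbers that detect an expansion as traces,
and compute them for orbital integrals.  The recursion is in \S\ref{sec:Gauss}.
In \S\ref{sec:cusp} we compare the traces for $\pi$ and $\pi'$, and deduce the
theorem.

The overall plan, of testing both sides on minimal K-types, is that of \cite{KM}
and \cite{S1}.  Killing terms by conjugating with a deeper element is the
mechanism of \cite{AS} and \cite[Proposition 5.2.6]{S1}, and the use of Weil
indices goes back to Waldspurger \cite[\S VIII]{W}.  Lemma \ref{lem:generic} is
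standard \cite[\S8]{Y}, \cite[\S2.3]{KM}.  Lemmas \ref{lem:JK},
\ref{lem:descent} and \ref{lem:orbits} have counterparts in \cite{S1}.
Proposition \ref{prop:Mackey} uses the Mackey decomposition of
\cite[Theorem 5.3.8]{S1}, the intertwining argument of \cite[Theorem 9.4]{Y},
and fixed vectors in Weil representations as in \cite[\S3]{F}.  What we believe
to be new is the recursion, the proofs of Lemmas \ref{lem:comm} and
\ref{lem:descent}, and Proposition \ref{prop:tame}.

\section{Notation and definitions}
\label{sec:notn}

\subsection{Groups and distributions}

Let $k$ be a non-Archimedean local field, with normalised valuation $\ord$,
maximal ideal $\p$, and residue field of order $q$ and odd characteristic $p$.
Fix a character $\Lambda$ of $k$ that is trivial on $\p$ but not on the ring of
integers.  Let $G$ be a connected, reductive $k$-group that is \emph{tame},
meaning split over a tamely ramified extension.  We use the same letter for a
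group and its rational points, and write adjoint and coadjoint actions by
juxtaposition.

For us a \emph{distribution} is a linear form on locally constant, compactly
supported measures.  Examples are locally integrable functions, and the character
$\Theta_\pi(f)=\tr\pi(f)$ of an admissible representation.  If $\theta$ is a
character of a compact group $K$, then $e_{K,\theta}$ is $\theta^{-1}$ times the
Haar probability measure on $K$.  Thus $\pi(e_{K,\theta})$ projects onto the
$\theta$-isotypic subspace.  We omit $\theta$ when it is trivial.

\subsection{Filtrations}

For $x$ in the enlarged building $\BB(G)$, we have the Moy--Prasad filtrations
$G_{x,a}$, $\g_{x,a}$ and $\g^*_{x,a}$.  The annihilator modulo $\p$ of
$\g_{x,a}$ is $\g^*_{x,-a+}$.  For a subspace $\mathfrak v$ of $\g$, put
$\mathfrak v_{x,a}=\mathfrak v\cap\g_{x,a}$ and
$\mathfrak v_{x,a:a+}=\mathfrak v_{x,a}/\mathfrak v_{x,a+}$.  We write $G_a$,
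$\g_a$ and $\g^*_a$ for the unions over all $x$.  A coset of $\g^*_{x,a+}$ in
$\g^*_{x,a}$ is \emph{degenerate} if it meets $\g^*_{a+}$.  Reductive groups
carry the Haar measure that gives $G_{x,0+}$ mass $|\g_{x,0:0+}|^{-1/2}$.

Any two points $x,y$ of $\BB(G)$ lie in $\BB(T)$ for some maximal torus $T$ split
by a tame Galois extension $E/k$.  The filtrations over $k$ are the Galois-fixed
points of those over $E$.  We use the following standard facts; see
\cite[\S6.4]{BT}, \cite[\S1]{A} and \cite[\S\S1--2]{Y}.
\begin{enumerate}
\item[(F1)] Let $f$ be a positive, concave, Galois-invariant function on the
roots of $T$ and $0$, possibly taking the value $\infty$.  The group
$G(E)_{x,f}$ generated by $T(E)_{f(0)}$ and the $U_\alpha(E)_{x,f(\alpha)}$ is
their product in any order, and has trivial Galois $H^1$.  Its intersection with
such a group at $y$, or with the stabiliser of $y$, is again such a group.
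\item[(F2)] For $a>0$ there are isomorphisms
$\log_x\colon G_{x,a}/G_{x,2a}\to\g_{x,a}/\g_{x,2a}$.  They are the obvious maps
on root groups, and are compatible with one another, with conjugation, and with
tame base change.  Those for $(x,a)$ and $(y,b)$ are induced by a single
isomorphism of $(G_{x,a}\cap G_{y,b})/(G_{x,2a}\cap G_{y,2b})$ with its
Lie-algebra analogue.  We call the image of $g\in G_{x,a}$ in $\g_{x,a:a+}$ its
\emph{leading term}.
\item[(F3)] If $g_1\in G_{x,a}$ and $g_2\in G_{x,b}$ have leading terms $W_1$ and
$W_2$, then their commutator lies in $G_{x,a+b}$, with leading term $[W_1,W_2]$.
If $X^*\in\g^*_{x,d}$, then $g_1X^*\equiv X^*+\ad^*(W_1)X^*$ modulo
$\g^*_{x,(a+d)+}$.
\end{enumerate}
An element $X^*\in\g^*_{x,-a}$, with $a>0$, defines the character
$\theta_{X^*}=\Lambda\circ X^*\circ\log_x$ of $G_{x,(a/2)+}$, and of its
subgroups.

\subsection{Generic elements}

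Fix a tame, twisted Levi subgroup $G'$ of $G$ and a number $r>0$, and put
$s=r/2$.  Write $\g=\g'\oplus\m$, where $\m$ is the sum of the root spaces outside
$G'$, and dually $\g^*=\g^{\prime*}\oplus\m^*$.  These decompositions respect the
filtration at every point of $\BB(G')$.  Fix a $G'$-invariant element
$Z^*\in\g^{\prime*}$ that is generic of depth $-r$, and put
\[
\Omega=Z^*+\g^{\prime*}_{-r+}.
\]
We use genericity in the following form.
\begin{enumerate}
\item[(G1)] We have $Z^*\in\g^{\prime*}_{x,-r}$ for all $x\in\BB(G')$, and
$\ord\langle Z^*,H_\alpha\rangle=-r$ for every root $\alpha$ outside $G'$, where
$H_\alpha=d\alpha^\vee(1)$.
\item[(G2)] If $g\in G$ and $g\Omega$ meets $\Omega$, then $g\in G'$.
\end{enumerate}
This is also the form used in \cite[Hypothesis 4.1.1]{S1}; see \cite[\S8]{Y} and
\cite[Lemma 2.3.6]{KM}.  For $X^*\in\g^{\prime*}$, put
$\beta_{X^*}(W_1,W_2)=\langle X^*,[W_1,W_2]\rangle$ for $W_1,W_2\in\m$.  Lemma
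\ref{lem:generic} says that all elements of $\Omega$ behave like $Z^*$ in the
directions of $\m$.

\begin{lem}
\label{lem:generic}
Let $X^*\in\Omega$.  There is an operator $A$ on $\m$, with $A-1$ topologically
nilpotent, such that $\beta_{X^*}=\beta_{Z^*}(A\,\cdot,\cdot)$.  If $x\in\BB(G')$
and $X^*\in\g^*_{x,-r}$, then the following hold.
\begin{enumerate}
\item The annihilator of $\m_{x,a}$ under $\beta_{X^*}$, modulo $\p$, is
$\m_{x,(r-a)+}$.  So $\beta_{X^*}$ puts $\m_{x,a:a+}$ and $\m_{x,r-a:(r-a)+}$ in
duality.
\item The coset $C=X^*+\g^{\prime*}_{x,-r+}$ is contained in $\Omega$.
\item We have $C+\m^*_{x,b-r}=G_{x,b}\,C$ for all $b>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $Z^*$ itself, (1) follows from (G1) by looking at root spaces over $E$.  In
particular, $A$ exists.  Choose $y\in\BB(G')$ with
$X^*-Z^*\in\g^{\prime*}_{y,-r+}$.  Then $A-1$ strictly raises the filtration at
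$y$, so it is topologically nilpotent.  It also preserves the filtration at $x$.
Hence $A$ is an automorphism of each $\m_{x,a}$, and (1) follows.

Let $z\ne x$ be close to $x$ on the segment $[x,y]$.  Then
$\g^{\prime*}_{z,-r+}$ contains both $X^*-Z^*$ and $\g^{\prime*}_{x,-r+}$.  This
gives (2).

The inclusion $\supseteq$ in (3) is clear.  Conversely, let
$Y^*\in C+\m^*_{x,b-r}$.  By (1), some $W\in\m_{x,b}$ makes $-\ad^*(W)X^*$ equal
to the $\m^*$-component of $Y^*$.  By (F3), an element of $G_{x,b}$ with leading
term $W$ moves $Y^*$ into $C+\m^*_{x,(b-r)+}$.  Iterate, and pass to the limit.
\end{proof}

\section{Compact, open subgroups}
\label{sec:subgps}

\subsection{Groups associated to a twisted Levi subgroup}

Let $x\in\BB(G')$.  For $s\le t\le r$, let $J_{x,t}$ be the group of elements of
$G_{x,t}$ whose logarithm lies in $\g'_{x,r}\oplus\m_{x,t}$.  It is of the kind
described in (F1).  We have $J_{x,r}=G_{x,r}$, and $J_{x,t}/J_{x,t+}=\m_{x,t:t+}$
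for $t<r$.  Let $K'_x$ be the stabiliser in $G'$ of the image of $x$ in the
reduced building of $G$, and put
\[
K_x=K'_xJ_{x,s},\qquad V_x=J_{x,s}/J_{x,s+}=\m_{x,s:s+}.
\]
Lemma \ref{lem:JK} is needed only for the Mackey theory in Proposition
\ref{prop:Mackey}.

\begin{lem}
\label{lem:JK}
For $x,y\in\BB(G')$ and $t\in\{s,s+\}$, we have
\[
J_{x,t}\cap K_y=(G'_{x,r}\cap K'_y)(J_{x,t}\cap J_{y,s})
\quad\text{and}\quad
J_{x,s}K_y\cap G'=G'_{x,r}K'_y.
\]
\end{lem}

\begin{proof}
Work first over $E$, where $G'$ is the Levi component of two opposite parabolic
subgroups, with unipotent radicals $N^\pm$.  By (F1), we have
$J_{x,t}=G'_{x,r}N^-_{x,t}N^+_{x,t}$ and $K_y=K'_yN^-_{y,s}N^+_{y,s}$.  The first
equality holds because multiplication $G'\times N^-\times N^+\to G$ is injective.
For the second, write an element of the left side as
$j'n^-n^+\cdot n_1^+n_1^-k'$.  Then $n^+n_1^+$ lies in $N^+\cap G'N^-=\{1\}$, so
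$n^-n_1^-$ lies in $N^-\cap G'=\{1\}$.  The element is therefore $j'k'$.

The obstructions to making these factorisations rational lie in the Galois $H^1$
of $G'(E)_{x,r}\cap G'(E)_{y,r}$ and of $G'(E)_{x,r}\cap K'_y(E)$.  Both vanish by
(F1).
\end{proof}

\subsection{Commutators with a semisimple element}

We now fix the element $\gamma\in G$ at which expansions are centred.

\begin{hyp}
\label{hyp:gamma}
The element $\gamma$ is compact modulo the centre, and lies in a tame maximal
torus.  Each root $\alpha$ of that torus satisfies $\alpha(\gamma)=1$ or
$\ord(\alpha(\gamma)-1)<r$.
\end{hyp}

Let $H$ be the connected centraliser of $\gamma$.  It is tame, and $\gamma$ lies
in all of its maximal tori.  We identify $\h^*$ with the $\gamma$-fixed part of
$\g^*$.  The \emph{slope} of a root $\alpha$ is
$\ord(\alpha(\gamma)-1)\in[0,r)\cup\{\infty\}$.  Let $\g^i$ be the sum of the
eigenspaces of $\gamma$ whose eigenvalue $\lambda$ satisfies $\ord(\lambda-1)=i$.
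Thus $\g^\infty=\h$.  Put $\g^{\ge i}=\bigoplus_{j\ge i}\g^j$.  For $x\in\BB(H)$,
the root decomposition shows that
\begin{equation}
\label{eq:slope}
\g_{x,a}=\bigoplus_i\g^i_{x,a},
\qquad
(1-\gamma^{\pm1})\g^i_{x,a}=\g^i_{x,a+i}\quad(i<\infty).
\end{equation}

Suppose that $\gamma\in G'$.  Then $H'=H\cap G'$ is a tame, twisted Levi subgroup
of $H$, with building $\BB(H)\cap\BB(G')$, and $\m$ is the sum of the spaces
$\m^i=\m\cap\g^i$.  For $X^*\in\Omega\cap\h^*$, these spaces are
$\beta_{X^*}$-orthogonal, because $\gamma$ preserves $\beta_{X^*}$.  Put
\[
B_{X^*}(W_1,W_2)=\beta_{X^*}(W_1,(1-\gamma)W_2),
\qquad Q_{X^*}(W)=B_{X^*}(W,W).
\]
We call $(x,X^*)$ \emph{adapted} to $G'$ if $\gamma\in G'$, $x\in\BB(H')$ and
$X^*\in\Omega\cap\h^*_{x,-r}$.

Write $c(g)=\gamma^{-1}g^{-1}\gamma g$, so that $g^{-1}\gamma g=\gamma\,c(g)$.
Lemma \ref{lem:comm} contains everything that we need to know about $c$.

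\begin{lem}
\label{lem:comm}
Let $x\in\BB(H)$, $b>0$, $0\le i<\infty$ and $W\in\g^{\ge i}_{x,b:b+}$.  Put
$t=b+i$.
\begin{enumerate}
\item There is $g\in G_{x,b}$, with leading term $W$, such that $c(g)$ lies in
$G_{x,t}$ and has leading term $(1-\gamma^{-1})W$.
\item Suppose that $(x,X^*)$ is adapted, $W\in\m^{\ge i}_{x,b:b+}$, $s<t<r$ and
$b+t\ge r$.  Then we may also arrange that $\log_xg\in\m_{x,b}+\g_{x,2b}$, that
$c(g)\in J_{x,t}$, and that
\[
\theta_{X^*}(c(g))=\Lambda\bigl(\tfrac12Q_{X^*}(W)\bigr).
\]
The right side is $1$ if $b+t>r$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal torus $T$ of $H$, or of $H'$ in case (2), that is split by a
tame Galois extension $E$ and has $x\in\BB(T)$.  Let $f$ equal $b$ at $0$ and at
the roots of slope at least $i$, and $\infty$ at the other roots.  In case (2),
double the values of $f$ at $0$ and at the roots of $G'$.  The slope of a sum is
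at least the smaller of the two slopes, so $f$ is concave.  By (F1), $W$ is the
leading term of a rational element of $\mathcal G=G(E)_{x,f}$.  We prove the
assertions for all elements of $\mathcal G$.

The map $c$ is trivial on $T$, multiplies the coordinate on $U_\alpha$ by
$1-\alpha(\gamma)^{-1}$, and satisfies
\begin{equation}
\label{eq:cocycle}
c(g_1g_2)=c(g_2)\cdot g_2^{-1}c(g_1)g_2.
\end{equation}
So (1) holds for the generators of $\mathcal G$, and passes to products.  In case
(2), $c$ maps the generators into $J_{x,t}(E)$, since $2b+i\ge r$.  That group is
normalised by $G(E)_{x,b}$, since $b+t\ge r$.  Hence it contains
$c(\mathcal G)$.

Put $F(g)=\langle X^*,\log_xc(g)\rangle$, an element of the residue field of $E$.
Let $g_1,g_2\in\mathcal G$ have leading terms $W_1,W_2$.  By \eqref{eq:cocycle},
(F3), and the $\gamma$-invariance of $X^*$,
\[
F(g_1g_2)-F(g_1)-F(g_2)=\beta_{X^*}((1-\gamma^{-1})W_1,W_2)=B_{X^*}(W_1,W_2).
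\]
This form is symmetric over the residue field, because
\[
B_{X^*}(W_1,W_2)-B_{X^*}(W_2,W_1)
=\beta_{X^*}\bigl(W_1,(1-\gamma)(1-\gamma^{-1})W_2\bigr)
\]
has valuation at least $2t-r>0$.  Therefore $g\mapsto F(g)-\frac12Q_{X^*}(W)$,
where $W$ is the leading term of $g$, is a homomorphism.  Both terms vanish on
the generators: the first because $X^*$ kills the image of $1-\gamma^{-1}$, and
the second because root spaces are Abelian.  So the homomorphism is trivial.
Finally, $\ord Q_{X^*}(W)\ge b+t-r$.
\end{proof}

\subsection{Tameness}
\label{sec:tame}

In \cite[Theorem 5.3.11]{S1}, the element $\gamma$ is compact and semisimple, and
satisfies Hypotheses 3.2.2, 3.2.8 and 4.4.2 of that paper.  Slopes still make
sense for such an element.  Hypotheses 3.2.2(2) and 4.4.2 say that there is no
slope in $[r,\infty)$.  Hypotheses 3.2.2(4) and 3.2.8(2) include the assumption
of Proposition \ref{prop:tame}.  Thus Spice's hypotheses imply Hypothesis
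\ref{hyp:gamma}.  The proposition is not used elsewhere.

\begin{prop}
\label{prop:tame}
Let $\gamma$ be any semisimple element of $G$ that is compact modulo the centre,
and let $H$ be its connected centraliser.  Suppose that some $x\in\BB(G)$
satisfies $(\gamma-1)\g^{\ge i}_{x,a}\subseteq\g_{x,a+i}$ for all $a$ and all
finite slopes $i$.  Then $H$ is tame, so $\gamma$ lies in a tame maximal torus.
\end{prop}

\begin{proof}
Let $i$ be a finite slope, $n>0$ an integer with $ni\in\mathbb Z$, and $\varpi$ a
uniformiser.  The operator $A=\varpi^{-ni}(\gamma-1)^n$ on $\g^{\ge i}$ preserves
the filtration at $x$.  Hence so does $\lim_mA^{m!}$, which is the projection
onto $\g^i$.  It follows that the $\gamma$-equivariant projection
$\pr\colon\g\to\h$ preserves the filtration.  This property survives tame base
change and, once $G$ is split, arbitrary base change.  So we may assume that $G$
is split, and that a maximal torus $T$ of $H$ splits over a Galois extension
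$L/k$ that is totally wildly ramified.  We may also assume that $\pr$ preserves
$\g(L)_{x,0}$.

Work over $L$.  We claim that an $H(L)$-conjugate of $x$ lies in the apartment of
$T$.  Fix a system of positive roots, and let $U^m$ be generated by the root
groups of height at least $m$.  By the Iwasawa decomposition, $x=uz$ with
$u\in U^1$ and $z$ in the apartment.  Suppose that $u\in U^m$, and let
$W=\sum W_\alpha$ be its image in the sum of the root spaces of height $m$.  After
moving $x$ by $H(L)$, we may assume that $\pr W=0$.  For any root $\alpha$, the
element $u^{-1}\pr(uH_\alpha)$ lies in $\g(L)_{z,0}$, and is congruent to
$H_\alpha-[W,H_\alpha]$ modulo height greater than $m$.  Its $\alpha$-component
shows that $2W_\alpha\in\g(L)_{z,0}$ when $\alpha$ has height $m$.  As $p$ is odd,
the height-$m$ factors of $u$ fix $z$, and we may take $u\in U^{m+1}$.  The claim
follows by induction.

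So $x$ lies in the apartment of a split maximal torus $T_1$ of $H_L$.  Let
$\sigma\in\operatorname{Gal}(L/k)$.  It acts trivially on the graded pieces of
$L$.  Using a $k$-split maximal torus of $G$ whose apartment contains $x$, we see
that it acts trivially on the reductive quotient of $G(L)_{x,0}$.  Choose
$h\in H(L)_{x,0}$ conjugating $\sigma(T_1)$ to $T_1$.  The resulting automorphism
of the character lattice of $T_1$ can be computed in the reductive quotient.
There it is induced by $h$ alone, so it belongs to the Weyl group of $H$.  Thus
$\sigma$ acts trivially on the based root datum of $H$.  Hence $H$ is an inner
form of a split group, and splits over an unramified extension.
\end{proof}

\section{Detection of asymptotic expansions}
\label{sec:detect}

\subsection{Semisimple descent}

Put $D_{G/H}(h)=\det(h-1\mid\g/\h)$ for $h\in H$.  If $h\in H_{x,r}$, then
$(\gamma-1)^{-1}\gamma(h-1)$ strictly raises the filtration on $\g/\h$, by
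\eqref{eq:slope}.  So $|D_{G/H}(\gamma h)|=|D_{G/H}(\gamma)|\ne0$, and the map
$(g,h)\mapsto g\gamma hg^{-1}$ from $G\times H_r$ to $G$ is a submersion.  By
Harish-Chandra's descent (see \cite[\S18]{HC} and \cite[\S7]{AK}), an invariant
distribution $\Theta$ on $G$ determines an $H$-invariant distribution
$\Theta_\gamma$ on $H_r$ by
\[
\Theta_\gamma(f)=\Theta\Bigl(\int_Kg\,\gamma f\,g^{-1}\,dg\Bigr).
\]
Here $K$ is any compact, open subgroup of $G$, with its probability measure, and
the integral is a locally constant measure on $G$.  Where $\Theta$ is a locally
integrable function, $\Theta_\gamma$ is the function $h\mapsto\Theta(\gamma h)$.
Lemma \ref{lem:descent} evaluates $\Theta_\gamma$ on the measures that we need.

\begin{lem}
\label{lem:descent}
For $x\in\BB(H)$, $a\ge r$, $X^*\in\h^*_{x,-a}$ and $h\in H_{x,r}$, we have
\[
\Theta_\gamma(h\,e_{H_{x,a},\theta_{X^*}})
=\Theta(\gamma h\,e_{G_{x,a},\theta_{X^*}}).
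\]
\end{lem}

\begin{proof}
Let $b\ge r$ and $h_1\in G_{x,r}$.  Suppose that $u\in G_{x,b}$ has its leading
term in $\g^i$, with $i$ finite.  By \eqref{eq:slope} and Lemma
\ref{lem:comm}(1), there is $g\in G_{x,b-i}$ with $c(g)\in uG_{x,b+}$.  Since
$i<r$, the elements $g$ and $h_1$ commute modulo $G_{x,b+}$.  So $g$ conjugates
$\gamma h_1G_{x,b+}$ to $\gamma h_1uG_{x,b+}$.  Treating one slope at a time, we
find that $\Theta(\gamma h_1u\,e_{G_{x,b+}})$, as a function of $u\in G_{x,b}$,
depends only on the $\h$-component of the leading term of $u$.

Put $f=h\,e_{H_{x,a},\theta_{X^*}}$.  Taking $b=a$ shows that the right side of
the desired equality is $\Theta(\gamma f\,e_{G_{x,a+}})$.  Taking $b>a$ shows that
$\Theta(\gamma f\,e_{G_{x,b}})=\Theta(\gamma f\,e_{G_{x,b+}})$.  So the right side
equals $\Theta(\gamma f\,e_{G_{x,b}})$ for all $b>a$.  For large $b$, the measure
$\int_{G_{x,0+}}g\,\gamma f\,g^{-1}\,dg$ is right invariant under $G_{x,b}$.  Then
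invariance of $\Theta$ gives $\Theta(\gamma f\,e_{G_{x,b}})=\Theta_\gamma(f)$.
\end{proof}

\subsection{Samples}

For $g\in G$, put $G'_g=g^{-1}G'g$ and $Z^*_g=g^{-1}Z^*$.  If $\gamma\in G'_g$,
put $H_g=H\cap G'_g$ and $\Omega_g=\h^*\cap g^{-1}\Omega$.  Let $\mathcal S$ be a
set of representatives for the double cosets $G'gH$ with $\gamma\in G'_g$.

As in \cite[Hypothesis 4.3.1 and \S5.3]{S1}, we fix a mock exponential map.  This
is an $H$-equivariant homeomorphism $\mexp\colon\h_r\to H_r$ that preserves
connected centralisers and absolute values of discriminants, and that satisfies
the following for $x\in\BB(H)$ and $a,b\ge r$.
\begin{itemize}
\item It maps $\h_{x,a}$ onto $H_{x,a}$, and induces $\log_x^{-1}$ on
$\h_{x,r:r+}$.
\item We have $\mexp(Y_1)\mexp(Y_2)\in\mexp(Y_1+Y_2)H_{x,a+b}$ for
$Y_1\in\h_{x,a}$ and $Y_2\in\h_{x,b}$.
\end{itemize}
It is understood, here as there, that $\mexp$ restricts to such a map for each
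$H_g$.  Since $\mexp$ maps cosets to cosets, it matches the probability measures
on $\h_{x,r}$ and $H_{x,r}$.

For an admissible representation $\pi$ of $G$, let $\Psi_\pi$ be the pull-back to
$\h_r$ of $|D_{G/H}(\gamma)|^{1/2}\Theta_{\pi,\gamma}$.  Let
$\Phi_\pi=|D_G|^{1/2}\Theta_\pi$ be the normalised character, where $D_G$ is the
Weyl discriminant.  For regular, semisimple $Y\in\h_r$, we have
\begin{equation}
\label{eq:Phi}
\Phi_\pi(\gamma\,\mexp(Y))=|D_H(Y)|^{1/2}\,\Psi_\pi(Y).
\end{equation}

Let $\OO$ be an $H_g$-orbit in $\Omega_g$, with an invariant measure $\mu_\OO$.
We give the orbit $H\OO$ the measure
\[
\mu^H_\OO=q^{r\dim(H/H_g)/2}\int_{H/H_g}h\mu_\OO\,dh.
\]
As in \cite{S1}, we assume that the orbital integrals that occur converge.  Write
$\hat\mu(Y)=\int\Lambda(\langle X^*,Y\rangle)\,d\mu(X^*)$ for the Fourier
transform, and put
\[
\widehat O^{H_g}_\OO=|D_{H_g}|^{1/2}\hat\mu_\OO,
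\qquad
\widehat O^H_\OO=|D_H|^{1/2}\hat\mu^H_\OO.
\]
Up to a common scalar, these are the functions of \cite{S1}.  Indeed, the power
of $q$ is the quotient of the factors $|D(Z^*_g)|^{1/2}$ used there for $H$ and
for $H_g$.

\begin{defn}
Let $\Psi$ be a distribution on $\h_r$, and let $x\in\BB(H)$ and $X^*\in\h^*$.
The \emph{sample} $\Psi[x,X^*]$ is the value of $\Psi$ at
$e_{\h_{x,r},\Lambda\circ X^*}$.  It is \emph{generic} if $(x,X^*)$ is adapted to
some $G'_g$.
\end{defn}

Thus $\hat\mu[x,X^*]=\mu(X^*+\h^*_{x,-r+})$.  For $X^*\in\h^*_{x,-r}$, Lemma
\ref{lem:descent} gives
\begin{equation}
\label{eq:sample}
\Psi_\pi[x,X^*]
=|D_{G/H}(\gamma)|^{1/2}\,\Theta_\pi(\gamma\,e_{G_{x,r},\theta_{X^*}}).
\end{equation}
Lemma \ref{lem:orbits} computes the generic samples of orbital integrals.  When
$\gamma\in G'$ and $x\in\BB(H')$, we put
\[
N_x=[\m^\infty_{x,0+}:\m^\infty_{x,r}]^{1/2}.
\]

\begin{lem}
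\label{lem:orbits}
The set $\mathcal S$ is finite.  Let $(x,X^*)$ be adapted to $G'$, and let $\OO$
be an $H_g$-orbit in $\Omega_g$.  Then $\hat\mu^H_\OO[x,X^*]$ vanishes if
$g\notin G'H$, and equals $N_x\,\hat\mu_\OO[x,X^*]$ if $g=1$.
\end{lem}

\begin{proof}
Put $C=X^*+\h^*_{x,-r+}$ and $C'=C\cap\h^{\prime*}$.  The proof of Lemma
\ref{lem:generic} applies inside $H$, and gives $C'\subseteq\Omega$ and
$C=H_{x,0+}C'$.  By (G2), if $h\in H$ and $h\Omega_g$ meets $C$, then $g\in G'H$.
If moreover $g=1$, then $h\in H_{x,0+}H'$.  This gives the vanishing and, for
$g=1$,
\[
\mu^H_\OO(C)
=q^{rd/2}\,\frac{\operatorname{meas}(H_{x,0+})}{\operatorname{meas}(H'_{x,0+})}\,\mu_\OO(C')
=q^{rd/2}\,|\m^\infty_{x,0:0+}|^{-1/2}\,\mu_\OO(C'),
\]
where $d=\dim\m^\infty$.  Multiplication by $\langle Z^*,H_\alpha\rangle^{-1}$ on
each root space is a rational automorphism of $\m^\infty$ that maps
$\m^\infty_{x,0}$ onto $\m^\infty_{x,r}$.  Hence
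$q^{rd}=[\m^\infty_{x,0}:\m^\infty_{x,r}]$, and the constant is $N_x$.

For finiteness, choose each $g\in\mathcal S$ so that $\BB(H_g)$ contains a point
$x$ of a fixed closed alcove of $\BB(H)$.  Only finitely many cosets of the form
$Y^*+\h^*_{x,-r+}$, with $Y^*\in\h^*_{x,-r}$, arise from points $x$ of that
alcove.  By the first paragraph, the coset $Z^*_g+\h^*_{x,-r+}$ determines
$G'gH$.
\end{proof}

Spice's theorem assumes the conclusions of \cite[Theorem 4.4.11 and Lemma
4.4.14]{S1}: that $\Psi_\pi$ has an expansion, and that expansions are determined
by their generic samples.  They are used there in the following form, which is
all that we assume.

\begin{hyp}
\label{hyp:detect}
If a linear combination of $\Psi_\pi$ and of the distributions $\hat\mu^H_\OO$
under consideration has all its generic samples equal to $0$, then it vanishes on
$\h_r$.
\end{hyp}

Proposition \ref{prop:detect} shows, without appeal to \cite{S1}, when this holds.
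Its condition (c) is the Fourier transform of DeBacker's homogeneity theorem
\cite[Theorem 2.1.5]{D}, which is valid for large $p$.  Versions of (b) and (c)
are also assumed in \cite[Theorem 4.4.11]{S1}.

\begin{prop}
\label{prop:detect}
Let $\pi$ be irreducible, and contain the character $\theta_{Z^*}$ of $G_{o,r}$
for some $o\in\BB(G')$.  Then Hypothesis \ref{hyp:detect} holds under the
following conditions, in which $x\in\BB(H)$, $a\ge r$ and $X^*\in\h^*_{x,-a}$ are
arbitrary.
\begin{enumerate}
\item[(a)] The map $\mexp$ induces $\log_x^{-1}$ on $\h_{x,a:a+}$.
\item[(b)] If $X^*+\g^*_{x,-a+}$ is degenerate, then so is $X^*+\h^*_{x,-a+}$.
\item[(c)] An invariant distribution $\Psi$ on $\h_r$ is $0$ if $\Psi[x,X^*]=0$
whenever $a=r$ or $X^*+\h^*_{x,-a+}$ is not degenerate.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the sample at $(x,X^*)$ of $\Psi_\pi$, or of some $\hat\mu^H_\OO$, is
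not $0$.  We claim that $X^*+\g^*_{x,-a+}$ meets $G\Omega$.  This is clear for
$\hat\mu^H_\OO$.  For $\Psi_\pi$, cut $\h_{x,r}$ into cosets of $\h_{x,a}$.  By (a)
and Lemma \ref{lem:descent}, $\pi$ contains the character $\theta_{X^*}$ of
$G_{x,a}$.  As $\pi$ is irreducible, this character agrees with $\theta_{gZ^*}$ on
$G_{x,a}\cap G_{go,r}$ for some $g\in G$.  By (F2) and duality, our coset meets
$g(Z^*+\g^*_{o,-r+})$.  That set lies in $G\Omega$, by Lemma \ref{lem:generic}.

If $a>r$, then $G\Omega\subseteq\g^*_{-a+}$, so $X^*+\h^*_{x,-a+}$ is degenerate
by (b).  Suppose that $a=r$, and that the coset meets $g^{-1}\Omega$.  The set
$\Omega$ meets $\g^*_{y,-r}$ only if $y\in\BB(G')$ \cite[Lemma 2.3.3]{KM}, so
$x\in\BB(G'_g)$.  By Lemma \ref{lem:generic}, we may change $g$ within
$gG_{x,0+}$ so that $X^*\in g^{-1}\Omega$.  Since $\gamma$ fixes $X^*$, (G2) gives
$\gamma\in G'_g$.  So the sample is generic.  Now apply (c).
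\end{proof}

\section{Computation of asymptotic expansions}

\subsection{Gauss sums and Weil indices}
\label{sec:Gauss}

Let $Q$ be a non-degenerate quadratic form on a $k$-vector space.  Let $L$ be a
lattice that contains its annihilator $L^\bullet$ modulo $\p$.  The \emph{Weil
index} of $Q$ is
\[
[L:L^\bullet]^{-1/2}\sum_{W\in L/L^\bullet}\Lambda\bigl(\tfrac12Q(W)\bigr).
\]
It is a fourth root of unity, independent of $L$ \cite[\S VIII.1]{W}.

In this subsection, $(x,X^*)$ is adapted to $G'$.  We write
$\Gauss(Z^*,\gamma)$ for the Weil index of $Q_{Z^*}$ on
$\bigoplus_{0<i<r}\m^i$.  Lemma \ref{lem:Weil-index} breaks it into finite Gauss
sums.

\begin{lem}
\label{lem:Weil-index}
The forms $Q_{X^*}$ and $Q_{Z^*}$ are isometric on each $\m^i$, and non-degenerate
there if $0<i<r$.  With $a_i=(r-i)/2$, we have
\[
\Gauss(Z^*,\gamma)=\prod_{0<i<r}|\m^i_{x,a_i:a_i+}|^{-1/2}
\sum_{W\in\m^i_{x,a_i:a_i+}}\Lambda\bigl(\tfrac12Q_{X^*}(W)\bigr).
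\]
\end{lem}

\begin{proof}
The operator $A$ of Lemma \ref{lem:generic} commutes with $\gamma$, and is
self-adjoint for $\beta_{Z^*}$.  The same is true of its square root, defined by
the binomial series.  Hence $Q_{X^*}(W)=Q_{Z^*}(A^{1/2}W)$.

The symmetric form attached to $Q_{X^*}$ is
$\frac12\beta_{X^*}(W_1,(\gamma^{-1}-\gamma)W_2)$.  For $0<i<r$, the operator
$\gamma^{-1}-\gamma=(1+\gamma^{-1})(1-\gamma)$ maps $\m^i_{x,a_i}$ onto
$\m^i_{x,r-a_i}$, since $p$ is odd.  By Lemma \ref{lem:generic}(1), the
annihilator of $L=\m^i_{x,a_i}$ in $\m^i$ is $\m^i_{x,a_i+}$.
\end{proof}

Proposition \ref{prop:Gauss} is the central step.  Put $\theta=\theta_{X^*}$, and
$e_t=e_{J_{x,t},\theta}$ for $s<t\le r$.

\begin{prop}
\label{prop:Gauss}
For every invariant distribution $\Theta$ on $G$, we have
\[
|D_{G/H}(\gamma)|^{1/2}\,\Theta(\gamma e_r)
=\Gauss(Z^*,\gamma)\,N_x\,|D_{G'/H'}(\gamma)|^{1/2}\,
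|V_x^\gamma|^{-1/2}\,\Theta(\gamma e_{s+}).
\]
\end{prop}

\begin{proof}
Let $s<t<r$, and put $a=r-t$.  We first show that
\begin{equation}
\label{eq:recursion}
\Theta(\gamma e_{t+})=S_a\,\Theta(\gamma e_t),
\quad\text{where}\quad
S_a=\sum_{W\in\m^{\ge r-2a}_{x,a:a+}}\Lambda\bigl(\tfrac12Q_{X^*}(W)\bigr).
\end{equation}
For $W\in\m_{x,a:a+}$, define a character of $J_{x,t}$ by
\[
\theta_W(j)=\theta(j)\,\Lambda(\beta_{X^*}(\bar\jmath,W)),
\]
where $\bar\jmath\in\m_{x,t:t+}$ is the leading term of $j$.  Let $e^W$ be its
idempotent.  By Lemma \ref{lem:generic}(1), the $\theta_W$ are exactly the
extensions to $J_{x,t}$ of the character $\theta$ of $J_{x,t+}$.  So
$e_{t+}=\sum_We^W$.  By (F3), we have $e^W=ge_tg^{-1}$ for any $g\in G_{x,a}$ with
leading term $W$, and $G_{x,a+}$ commutes with $e^W$.

Suppose that $W\in\m^{\ge r-2a}_{x,a:a+}$.  Choose $g$ by Lemma
\ref{lem:comm}(2), with $b=a$ and $i=r-2a$.  Then
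\[
\Theta(\gamma e^W)=\Theta(\gamma\,c(g)\,e_t)
=\Lambda\bigl(\tfrac12Q_{X^*}(W)\bigr)\,\Theta(\gamma e_t).
\]

Suppose instead that $W$ has a non-zero component of slope $i<r-2a$.  Put
$b=t-i$, so that $b>a$.  By \eqref{eq:slope} and Lemma \ref{lem:generic}(1), there
is $U\in\m^i_{x,b:b+}$ with $\Lambda(\beta_{X^*}((1-\gamma^{-1})U,W))\ne1$.  Lift
$U$ to $h\in G_{x,b}$ by Lemma \ref{lem:comm}(2).  Since $b+t>r$, we have
$\theta(c(h))=1$, and hence $\theta_W(c(h))\ne1$.  But $h$ commutes with $e^W$, so
\[
\Theta(\gamma e^W)=\Theta(\gamma\,c(h)\,e^W)=\theta_W(c(h))\,\Theta(\gamma e^W).
\]
Thus $\Theta(\gamma e^W)=0$, and \eqref{eq:recursion} is proved.

Applying \eqref{eq:recursion} at each jump gives
$\Theta(\gamma e_r)=\Theta(\gamma e_{s+})\prod_{0<a<s}S_a$.  It remains to compute
the product.  Put $n_i(a)=|\m^i_{x,a:a+}|$.  By Lemma \ref{lem:generic}(1), we have
$n_i(a)=n_i(r-a)$.  The sum $S_a$ factors over the slopes $i\ge r-2a$.  A slope
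$i>r-2a$ contributes $n_i(a)$, because $Q_{X^*}$ vanishes modulo $\p$ there.  The
slope $i=r-2a$ contributes a Gauss sum from Lemma \ref{lem:Weil-index}.  Also,
$|V_x^\gamma|=\prod_{i>0}n_i(s)$.  Therefore $|V_x^\gamma|^{1/2}\prod_aS_a$ is
$\Gauss(Z^*,\gamma)$ times a product of positive factors, one for each slope
$i>0$.  For finite $i$, the square of the factor is
\[
n_i(a_i)\,n_i(s)\prod_{a_i<a<s}n_i(a)^2
=\prod_{a_i\le a<a_i+i}n_i(a)
=[\m^i_{x,a_i}:\m^i_{x,a_i+i}],
\]
which equals $|\det(\gamma-1\mid\m^i)|^{-1}$ by \eqref{eq:slope}.  For $i=\infty$,
it is
\[
n_\infty(s)\prod_{0<a<s}n_\infty(a)^2=\prod_{0<a<r}n_\infty(a)=N_x^2.
\]
Since $\det(\gamma-1\mid\m^0)$ is a unit, the result follows.
\end{proof}

\subsection{Weil representations}

For a symplectic $\mathbb F_p$-space $V$, let $\omega_V$ be the Heisenberg--Weil
representation of $\Sp(V)\ltimes(V\times\mu_p)$.  Let $\sgn$ be the quadratic
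character of $\mathbb F_p^\times$.  We need two classical facts.
\begin{enumerate}
\item[(W1)] If $U\subseteq V$ is isotropic, then its stabiliser in $\Sp(V)$ acts
on the space $\omega_V^U$ of $(U\times1)$-fixed vectors by
$\sgn\det(\cdot\mid U)\otimes\omega_{U^\perp/U}$.  See \cite[Theorem 2.4(b)]{G}, as
corrected in \cite[\S3]{F}.
\item[(W2)] If $g\in\Sp(V)$ has order prime to $p$, then
$\tr\omega_V(g)=|V^g|^{1/2}w(g,V)$, where
$w(g,V)=\sgn\bigl((-1)^n\det(g-1\mid V/V^g)\bigr)$ and $2n=\dim V/V^g$.  See
\cite{Th}.
\end{enumerate}
If $g$ as in (W2) stabilises $U$, then $V\cong U\oplus U^*\oplus U^\perp/U$ as a
$g$-module.  Hence
\begin{equation}
\label{eq:w}
\begin{aligned}
|V^g|^{1/2}&=|U^g|\,|(U^\perp/U)^g|^{1/2},\\
w(g,V)&=\sgn\det(g\mid U)\,w(g,U^\perp/U).
\end{aligned}
\end{equation}

For $y\in\BB(G')$, give $V_y$ the symplectic form $\Lambda\circ\beta_{Z^*}$.  Yu
defines a representation $\omega_y$ of $K'_y\ltimes J_{y,s}$ by pulling back
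$\omega_{V_y}$ along a homomorphism $j\mapsto(\bar\jmath,\nu_y(j))$ from $J_{y,s}$
to the Heisenberg group $V_y\times\mu_p$.  We recall the definition of $\nu_y$ from
\cite[Proposition 11.4]{Y} and \cite[\S3.3]{HM}.
\begin{enumerate}
\item[(W3)] Extend $\Lambda$ to a character of $E$ that is trivial on its maximal
ideal.  Then $\nu_y$ is the restriction of the analogous function on
$J_{y,s}(E)$.  That function equals $\theta_{Z^*}$ on $J_{y,s+}(E)$, and is
trivial on the groups $N^\pm(E)_{y,s}$ from the proof of Lemma \ref{lem:JK}.
\end{enumerate}

For $x,y\in\BB(G')$, let $U^x_y$ be the image of $\m_{x,s}\cap\m_{y,s+}$ in $V_x$.
By Lemma \ref{lem:generic}(1) for $Z^*$, its orthogonal is the image of
$\m_{x,s}\cap\m_{y,s}$.  So $U^x_y$ is isotropic, and
\[
V_{xy}=(U^x_y)^\perp/U^x_y
=\frac{\m_{x,s}\cap\m_{y,s}}{(\m_{x,s+}\cap\m_{y,s})+(\m_{x,s}\cap\m_{y,s+})}
\]
is symmetric in $x$ and $y$.  Put $\delta^x_y=\sgn\det(\cdot\mid U^x_y)$.  The
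twist in the construction of $\pi$ is a family of characters
$\epsilon_x\colon K'_x\to\{\pm1\}$, compatible with $G'$-conjugation, such that
\begin{equation}
\label{eq:eps}
\epsilon_x\delta^x_y=\epsilon_y\delta^y_x\quad\text{on }K'_x\cap K'_y.
\end{equation}
Such a family is given explicitly in \cite[Theorem 3.4 and Lemma 4.1.2]{FKS}.  We
use nothing else about it.  Lemma \ref{lem:two-points} moves a trace from $y$ to
$x$.

\begin{lem}
\label{lem:two-points}
If $g\in K'_x\cap K'_y$ acts on $V_x$ with order prime to $p$, then
\[
|(U^x_y)^g|\;\epsilon_y(g)\tr\bigl(g\mid\omega_y^{U^y_x}\bigr)
=\epsilon_x(g)\,w(g,V_x)\,|V_x^g|^{1/2}.
\]
If it also acts on $V_y$ with order prime to $p$, then
$\epsilon_x(g)w(g,V_x)=\epsilon_y(g)w(g,V_y)$.
\end{lem}

\begin{proof}
By (W1), (W2) and \eqref{eq:eps}, the left side is
\[
|(U^x_y)^g|\,|V_{xy}^g|^{1/2}\,\epsilon_x(g)\delta^x_y(g)\,w(g,V_{xy}).
\]
Now use \eqref{eq:w}.  The second claim holds because
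$\epsilon_x(g)\delta^x_y(g)w(g,V_{xy})$ is symmetric in $x$ and $y$.
\end{proof}

If $\gamma\in G'$ and $x\in\BB(H')$, then $\gamma$ lies in $K'_x$.  It acts on
$V_x$ with order prime to $p$, since it acts diagonally over $E$.  So the
following does not depend on $x$.

\begin{defn}
For $\gamma\in G'$, define the fourth root of unity
\[
\eta(Z^*,\gamma)=\epsilon_x(\gamma)\,w(\gamma,V_x)\,\Gauss(Z^*,\gamma),
\qquad x\in\BB(H').
\]
For $\gamma\in G'_g$, define $\eta(Z^*_g,\gamma)$ in the same way, using $G'_g$.
\end{defn}

\subsection{Supercuspidal representations}
\label{sec:cusp}

We recall one step of Yu's construction.  We are given a point $o\in\BB(G')$ and a
finite-dimensional representation $\rho'$ of $K'_o$ on which $G'_{o,r}$ acts by
$\theta_{Z^*}$.  Define a representation $\rho$ of $K_o$ by
\[
\rho(k'j)=\rho'(k')\otimes\epsilon_o(k')\,\omega_o(k')\,\omega_o(j)
\qquad(k'\in K'_o,\ j\in J_{o,s}).
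\]
The group $J_{o,s+}$ acts on it by $\theta_{Z^*}$.  Let $\pi'$ and $\pi$ be the
representations of $G'$ and $G$ compactly induced from $\rho'$ and $\rho$.  For
Yu's data they are irreducible and supercuspidal \cite{Y,F,FKS}, and hence
admissible.  Yu finally twists $\pi$ by a character $\chi$ of $G$.

Proposition \ref{prop:Mackey} computes the trace that Proposition
\ref{prop:Gauss} leaves over.

\begin{prop}
\label{prop:Mackey}
Let $(x,X^*)$ be adapted to $G'$, and put $\theta=\theta_{X^*}$.  Then
\[
\Theta_\pi(\gamma\,e_{J_{x,s+},\theta})
=\epsilon_x(\gamma)\,w(\gamma,V_x)\,|V_x^\gamma|^{1/2}\,
\Theta_{\pi'}(\gamma\,e_{G'_{x,r},\theta}).
\]
\end{prop}

\begin{proof}
Put $J=J_{x,s}$, $J_+=J_{x,s+}$, $J'=G'_{x,r}$, $e=e_{J_+,\theta}$ and
$e'=e_{J',\theta}$.  Both $J$ and $\gamma$ commute with $e$.  We must compare the
traces of $\gamma$ on $e\pi$ and $e'\pi'$.  Write $\pi$ as the direct sum of the
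spaces $\pi_g=\sum_{j\in J}jg\rho$ over $J\backslash G/K_o$.  Similarly, write
$\pi'$ as the direct sum of spaces $\pi'_g$ over $J'\backslash G'/K'_o$.

\emph{Step 1: the double cosets.}  If $e\pi_g\ne0$, then $\theta$ and
$\theta_{gZ^*}$ agree on $J_+\cap gJ_{o,s+}g^{-1}$.  By (F2) and duality,
\[
X^*+\g^{\prime*}_{x,-r+}+\m^*_{x,-s}
\quad\text{meets}\quad
g\bigl(Z^*+\g^{\prime*}_{o,-r+}+\m^*_{o,-s}\bigr).
\]
Lemma \ref{lem:generic} and (G2) give $g\in G_{x,s}G'G_{o,s}\subseteq JG'K_o$.  By
Lemma \ref{lem:JK}, the map from $J'\backslash G'/K'_o$ to $J\backslash G/K_o$ is
injective.  It commutes with $\gamma$, and only $\gamma$-stable double cosets
contribute to the traces.  So it suffices to compare the traces on $e\pi_g$ and
$e'\pi'_g$, for $g\in G'$ such that $J'gK'_o$ is $\gamma$-stable.

Put $y=go$, and let $\rho_y$ and $\rho'_y$ be the $g$-translates of $\rho$ and
$\rho'$.  By stability, $\gamma_1=\gamma u$ lies in $K'_y$ for some $u\in J'$.  The
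element $u$ acts on both $e\pi_g$ and $e'\pi'_g$ by $\theta(u)$.  It acts trivially
on $V_x$, and $\epsilon_x(u)=1$.  So we may compute with $\gamma_1$.  By Frobenius
reciprocity, $e'\pi'_g$ is the $(J'\cap K'_y,\theta)$-isotypic subspace $\sigma'$
of $\rho'_y$.  Let $\sigma$ be the $(J_+\cap K_y,\theta)$-isotypic subspace of
$\rho_y$.

\emph{Step 2: the space $\sigma$.}  We claim that, as representations of
$\gamma_1$,
\begin{equation}
\label{eq:sigma}
\sigma=\sigma'\otimes\epsilon_y\,\omega_y^{U^y_x}.
\end{equation}
Both sides are $0$ unless $\theta=\theta_{Z^*}$ on $G'_{x,r}\cap G'_{y,r}$.  So we
may assume that $X^*-Z^*\in\g^{\prime*}_{x,-r+}+\g^{\prime*}_{y,-r+}$, a condition
that persists over $E$.  The group $J_+(E)\cap J_{y,s}(E)$ has isotropic image in
$V_y(E)$, so $\nu_y$ is a character of it.  By (F1), the group is generated by its
intersections with $G'$ and $N^\pm$.  On the first, $\nu_y$ equals $\theta$ by our
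assumption.  On the others, both are trivial by (W3).  Hence $\nu_y=\theta$ on
$J_+\cap J_{y,s}$.  The image of that group in $V_y$ is $U^y_x$, so its
$\theta$-isotypic subspace in $\omega_y$ is $\omega_y^{U^y_x}$.

The group $J'\cap K'_y$ is pro-$p$, and acts trivially on the subquotient $V_{xy}$
of $V_x$.  By (W1), it acts trivially on $\epsilon_y\omega_y^{U^y_x}$.  Since
$J_+\cap K_y=(J'\cap K'_y)(J_+\cap J_{y,s})$ by Lemma \ref{lem:JK}, this proves
\eqref{eq:sigma}.

\emph{Step 3: the trace.}  Put $L=(J\cap K_y)J_+$.  Then $e\pi_g$ is the direct
sum of the spaces $je\sigma$ over $j\in J/L$, and $e\sigma\cong\sigma$.  By Lemma
\ref{lem:JK}, the set $J/L$ is $V_x/(U^x_y)^\perp$, the dual of $U^x_y$.  As
$\gamma$ acts semisimply on $V_x$, it fixes $|(U^x_y)^\gamma|$ cosets.  Each of
these is represented by an element of $V_x^\gamma=\bigoplus_{i>0}\m^i_{x,s:s+}$.
Lift such an element to $j\in J$ by Lemma \ref{lem:comm}(2), with $b=s$ and $i>0$
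small.  Then $c(j)\in J_+$ and $\theta(c(j))=1$.  Also, $j$ commutes with $u$
modulo $G_{x,r+}$.  So $j^{-1}\gamma_1j$ acts on $e\sigma$ as $\gamma_1$ does, and
\[
\tr(\gamma_1\mid e\pi_g)=|(U^x_y)^\gamma|\,\tr(\gamma_1\mid\sigma).
\]
Now apply \eqref{eq:sigma} and Lemma \ref{lem:two-points}.
\end{proof}

We can now prove the main result.  Write $\pi^{\prime\,g}$ for the representation
of $G'_g$ obtained from $\pi'$ by conjugation.  We read an expansion as an
equality of distributions, by means of \eqref{eq:Phi}.  This implies equality of
functions on the regular, semisimple set, and is equivalent to it when both sides
are locally integrable, as they always are in characteristic $0$.  It is also the
sense in which \cite{S1} uses the expansion of $\pi'$, by integrating it against
test functions.

\begin{thm}
\label{thm:main}
Assume Hypotheses \ref{hyp:gamma} and \ref{hyp:detect}.  Suppose that, for each
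$g\in\mathcal S$, there is an expansion
\[
\Phi_{\pi^{\prime\,g}}(\gamma\,\mexp(Y'))
=\sum_{\OO\subseteq\Omega_g}c_{g,\OO}\,\widehat O^{H_g}_\OO(Y')
\]
on $\operatorname{Lie}(H_g)_r$, where the sum runs over finitely many
$H_g$-orbits.  Then
\[
\Phi_{\pi\otimes\chi}(\gamma\,\mexp(Y))
=\chi(\gamma)\chi(\mexp(Y))\sum_{g\in\mathcal S}\eta(Z^*_g,\gamma)
\sum_{\OO\subseteq\Omega_g}c_{g,\OO}\,\widehat O^H_\OO(Y)
\]
on $\h_r$.
\end{thm}

\begin{proof}
We may assume that $\chi$ is trivial.  By \eqref{eq:Phi} and Hypothesis
\ref{hyp:detect}, it suffices to show that $\Psi_\pi$ and
$\sum_g\eta(Z^*_g,\gamma)\sum_\OO c_{g,\OO}\,\hat\mu^H_\OO$ have the same generic
samples.  By $H$-invariance, we need only consider pairs $(x,X^*)$ adapted to
$G'_g$ with $g\in\mathcal S$.  After conjugating Yu's datum, we may take $g=1$.
Equation \eqref{eq:sample} for $G$ and $G'$, together with Propositions
\ref{prop:Gauss} and \ref{prop:Mackey}, gives
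\[
\Psi_\pi[x,X^*]=\eta(Z^*,\gamma)\,N_x\,\Psi_{\pi'}[x,X^*]
=\eta(Z^*,\gamma)\sum_\OO c_{1,\OO}\,N_x\,\hat\mu_\OO[x,X^*].
\]
By Lemma \ref{lem:orbits}, this is the sample of the proposed expansion.
\end{proof}

Under the conditions of Proposition \ref{prop:detect}, the existence of an
expansion for $\pi$ is part of the conclusion.  We finish by matching the
statement with that of \cite[Theorem 5.3.11]{S1}.

\begin{rem}
\label{rem:compare}
The orbits allowed in \cite{S1} are those that meet every neighbourhood of
$g^{-1}G'X^*_o$, for a fixed $X^*_o\in\Omega$.  They lie in $\Omega_g$, because
$\Omega$ is open in $\g^{\prime*}$ and $G'$-stable.  (When there are none, the
expansion of $\pi^{\prime\,g}$ is the empty sum.)

Take $g=1$.  In \cite{S1}, the coefficient of $\OO$ is written as
$\mathfrak A_{G'}c$ for $\pi'$, and as $\mathfrak A_Gc$ for $\pi$.  Here
$\mathfrak A_G$ is the Weil index of $W\mapsto\langle X^*,[W,(1-\gamma)W]\rangle$,
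for $X^*\in\OO$, on the sum of the eigenspaces of $\gamma$ in $\g$ whose eigenvalue
does not reduce to $-1$; and similarly for $G'$.  The isometry in Lemma
\ref{lem:Weil-index} shows that
$\mathfrak A_G/\mathfrak A_{G'}=\Gauss^0\cdot\Gauss(Z^*,\gamma)$, where $\Gauss^0$
is the contribution of $\m^0$.  So the two formulas coincide exactly when
\begin{equation}
\label{eq:quoted}
\epsilon_x(\gamma)\,w(\gamma,V_x)=\Gauss^0.
\end{equation}
This identity is not proved in \cite{S1}.  It is quoted, in the proof of Corollary
5.3.9, as a property of an unpublished twist.  The other quoted property concerns
intertwining and, by (W1), amounts to \eqref{eq:eps}.  From the same two inputs,
our proof therefore gives the formula of \cite{S1} verbatim.

However, no twist satisfies \eqref{eq:quoted} for all $\gamma$.  Let $G'$ be the
unramified elliptic torus in $\operatorname{PGL}_2$, and let $r$ be even.  Then
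$V_x=\mathbb F_{q^2}$, and $\gamma$ acts on it by an arbitrary element $\lambda$ of
norm $1$.  For $\lambda\ne1$, the sign $-w(\gamma,V_x)$ is the value at $\lambda$
of the quadratic character of the norm-$1$ group.  On the other hand, $\Gauss^0$ is
$-1$ for $\lambda\ne\pm1$, and $1$ for $\lambda=-1$.  So \eqref{eq:quoted} would
give a character that is trivial away from $\pm1$, but not at $-1$, and there is
none.  The left side of \eqref{eq:quoted} must therefore be kept, as it is in
$\eta$.  The sequel \cite{S2} likewise replaces the unpublished twist by that of
\cite{FKS}, and the Gauss sum by a twisted one.
\end{rem}

\end{document}
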